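\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\chit{\chi_{\rm top}}

\title{The cyclicity of foci and centers of polynomial Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Li\'enard systems $\dot x=y-F(x)$, $\dot y=-g(x)$ with
$\deg F'\le m$, $\deg g\le n$, and the maximal number $\hat H(m,n)$ of limit
cycles born from a non-degenerate focus or center. The known general upper bounds
have order $mn$. By factoring the Picard-Fuchs operator of a zero-dimensional
Abelian integral and estimating its exponents, we show that
$\hat H(m,n)=\frac{n}{n+1}m+O(n^2)$, with an explicit error term independent of
$m$. This proves the asymptotic form of a conjecture of Christopher and Lynch.
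We also bound the order of a weak focus by $C\max(m,n)\sqrt{\min(m,n)}$, which is
subquadratic when the two degrees are comparable.
\end{abstract}

\section{Introduction}

Consider the family of real polynomial Li\'enard systems
\begin{equation}\label{sys}
\dot x=y-F(x),\quad \dot y=-g(x),\qquad \deg F\le m+1,\quad \deg g\le n,
\end{equation}
where $m,n\ge1$. A singular point with non-zero purely imaginary eigenvalues is
a weak focus or a center. Its cyclicity is the largest number of limit cycles
which can shrink to it along a convergent sequence of systems of the family. Let
$\hat H(m,n)$ be the largest cyclicity that occurs. To find this number is the
local part of Hilbert's 16th problem for Li\'enard systems. Below, $[\,\cdot\,]$
denotes the integer part. The main known results on cycles born from a focus are
the following:
\begin{itemize}
\item for $n=1$ their maximal number is $[m/2]$ (Blows and Lloyd \cite{BL});
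\item for $n=2$ it is $[(2m+1)/3]$ (Christopher and Lynch \cite{CL});
\item for $n=3$ and $1<m\le50$ it was computed to be $2[3(m+2)/8]$ \cite{CL};
\item for general $m,n$ there are upper bounds of order $mn$ (Borodzik and
\.Zo{\l}\c{a}dek \cite{BZ}).
\end{itemize}
Christopher and Lynch conjectured that the growth is only linear. More precisely
(see \cite{CL,BZ}), for $2\le n\le m$ the maximal order of a focus, with complex
coefficients allowed, should be
\begin{equation}\label{conj}
m-\left[\frac{m+1}{n+1}\right]+n-2 .
\end{equation}
To our knowledge, even the leading term of $\hat H(m,n)$ as $m\to\infty$ has not
been found for general $n$. We determine it for every $n$, with a bounded error
and with centers included.

\begin{theorem}\label{th1}
For all $m\ge1$ and $n\ge3$,
$$
m-\left[\frac{m+1}{n+1}\right]\;\le\;\hat H(m,n)\;\le\;
m-\left[\frac{m+1}{n+1}\right]+\binom n2-2 .
$$
In particular, $\hat H(m,n)/m\to n/(n+1)$ as $m\to\infty$.
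\end{theorem}

The lower bound is a count of parameters, and the new part is the upper bound.
For $n=3$ the latter coincides with (\ref{conj}) for every $m$. If $m$ and $n$ are
comparable, Theorem \ref{th1} is still quadratic. For foci we can do better.

\begin{theorem}\label{th2}
There is an absolute constant $C$ such that the order of any weak focus of
$(\ref{sys})$, and hence its cyclicity, is at most
$C\max(m,n)\sqrt{\min(m,n)}$.
\end{theorem}

The proof also shows that a singularity $A_{2N}$ on a rational plane curve of
degree $d$ has $N=O(d^{3/2})$. We know of no earlier subquadratic bound in either
problem. The exact formula (\ref{conj}) is not proved here, and Theorem \ref{th2}
does not cover centers.

Let us outline the arguments. The return map of (\ref{sys}) is governed by the
difference of the values of $F$ at two roots of $G(x)=t$, where $G'=g$. This
difference is a zero-dimensional Abelian integral in the sense of \cite{GM}, and
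it satisfies a Picard-Fuchs equation of order $n$. We follow the idea which
Gavrilov and Iliev \cite{GI} used for the quadratic center $Q_4$. They split a
second-order Picard-Fuchs operator by means of one well-chosen solution, and count
zeros in the complex domain from the characteristic exponents. In our case the
splitting is the Frobenius factorization by $n$ Wronskians, see \cite{Po}. At a
fixed generic system the last Wronskian would suffice, as in Marde\v{s}i\'c's
multiplicity estimate \cite{Ma}. To bound the cyclicity, however, we have to pass
to limits in which the integral vanishes identically and critical values collide.
We show that the solutions can be chosen so that \emph{all} the Wronskians stay
under control in the limit (Proposition \ref{p3}).

For Theorem \ref{th2} we differentiate the integral only once, and use products
instead of higher derivatives. The curve $(G,F,dF/dG)$ lies on a surface of small
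degree. On this surface it keeps the cusp produced by the focus, but has few
nodes. Lifting by the slope is borrowed from Ellenberg, Solymosi and Zahl
\cite{ESZ}. We then apply the logarithmic Bogomolov-Miyaoka-Yau inequality, as was
done in the plane by Orevkov \cite{Or} and in \cite{BZ}, where the nodes are the
source of the quadratic term.

\section{Remarks about the Li\'enard case}\label{s2}

The material of this section is classical, cf.\ \cite{Ch,CL,Han}. After a
translation and a rescaling, which depend continuously on the system, we have
$F(0)=0$ and $G(x)=\int_0^xg=\frac12x^2+O(x^3)$. Define a local coordinate
$z=x+O(x^2)$ by $G=\frac12z^2$, and put
$$
\Phi(z)=F(x(z)),\qquad u(z)=\tfrac12\big(\Phi(z)-\Phi(-z)\big).
$$
Up to a change of time, (\ref{sys}) becomes $\dot z=y-\Phi(z)$, $\dot y=-z$. In
the coordinates $z=\rho\cos\theta$, $y=-\rho\sin\theta$ this reads
\begin{equation}\label{polar}
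\frac{d\rho}{d\theta}=-\frac{\Phi(\rho\cos\theta)\cos\theta}
{1+\rho^{-1}\Phi(\rho\cos\theta)\sin\theta}.
\end{equation}
We work near a pair $(F_0,G_0)$ with $F_0'(0)=0$. For $0\le s\le1$ let
$\rho_s(\theta;r)$ be the solution of (\ref{polar}), with $\Phi$ replaced by
$\Phi_s=\Phi-u+su$, which starts at $r$ for $\theta=0$. It is holomorphic for $r$
in a fixed complex disc. The displacement function is
$\Delta(r)=\rho_1(2\pi;r)-r$. It vanishes at $r=0$, and every small limit cycle
gives one positive and one negative zero.

The function $\Phi_0=\Phi-u$ is even, so the system with $s=0$ is reversible and
has zero displacement. Differentiating in $s$ and integrating, we get
$\Delta={\cal A}_{F,G}\,u$, where
$$
({\cal A}_{F,G}\,v)(r)=-\int_0^1\!\!\int_0^{2\pi}
k_s(\theta;r)\,v\big(\rho_s(\theta;r)\cos\theta\big)\cos\theta\,d\theta\,ds ,
$$
$$
k_s(\theta;r)=\frac{\partial_r\rho_s(2\pi;r)}{\partial_r\rho_s(\theta;r)}
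\Big(1+\rho_s^{-1}\Phi_s(\rho_s\cos\theta)\sin\theta\Big)^{-2}.
$$
The linear operator ${\cal A}_{F,G}$ depends continuously on $(F,G)$. If $F'(0)=0$,
then $k_s=1+O(r)$ and $\rho_s=r+O(r^2)$. Since
$\int_0^{2\pi}\cos^{2N+2}\theta\,d\theta>0$, in this case
\begin{equation}\label{ord}
{\rm ord}_0\,{\cal A}_{F,G}\,v={\rm ord}_0\,v\qquad
\mbox{for every odd holomorphic germ } v .
\end{equation}
Thus the origin is a center if $u\equiv0$, and a weak focus of order $N$ if $u$
has order $2N+1$. In the second case its cyclicity is at most $N$, by the Hurwitz
theorem.

\section{Picard-Fuchs operators}\label{s3}

In this section we introduce the Wronskians and estimate their growth.

\begin{definition}
A pair $(F,G)$ is generic if $\deg G=n+1$, the polynomial $G$ has $n$ distinct
critical values $c_1=0,c_2,\dots,c_n$, and $u\not\equiv0$.
\end{definition}

Let $(F,G)$ be generic, and let $x_0(t),\dots,x_n(t)$ be the roots of $G(x)=t$.
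For $\gamma$ in the Hermitian space
$\Lambda=\{\gamma\in\C^{n+1}:\sum\gamma_i=0\}$ put
$$
I_\gamma(t)=\sum_{i=0}^n\gamma_iF(x_i(t)).
$$
The function $u(\sqrt{2t})$ is one of these integrals. The monodromy group of the
roots is transitive and is generated by transpositions, so it is the full
symmetric group. It acts on $\Lambda$ unitarily and irreducibly. The kernel of
$\gamma\mapsto I_\gamma$ is an invariant subspace, and it is zero because
$u\not\equiv0$.

For $1\le k\le n$ define an alternating $k$-form $P_k(t)$ on $\Lambda$ by the
Wronskian
$$
P_k(t)(\gamma_1,\dots,\gamma_k)=W(I_{\gamma_1},\dots,I_{\gamma_k})(t).
$$
It is not identically zero, and its norm $\|P_k(t)\|$ is single-valued. Given a
basis $\gamma_1,\dots,\gamma_n$ of $\Lambda$, put
$W_k=P_k(\gamma_1,\dots,\gamma_k)$ and $W_0=1$. By the Frobenius formula, the
Picard-Fuchs operator annihilating all the $I_\gamma$ is
\begin{equation}\label{L}
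L=\Big(\frac d{dt}-b_n\Big)\circ\dots\circ\Big(\frac d{dt}-b_1\Big),\qquad
b_k=\frac{W_k'}{W_k}-\frac{W_{k-1}'}{W_{k-1}} .
\end{equation}
Note that the $b_k$ do not change if the $W_k$ are multiplied by constants.

Near $c_j$ the monodromy is a reflection. In a suitable basis of $\Lambda$, one
integral is $(t-c_j)^{1/2}$ times a holomorphic function, and the others are
holomorphic. Hence
$$
\|P_k(t)\|=O(|t-c_j|^{-\pi_k}),\qquad
\pi_0=\pi_1=0,\quad \pi_k=k-\tfrac32\ \ (k\ge2).
$$
At infinity the roots are permuted cyclically, and
$F(x_i(t))=O(|t|^{(m+1)/(n+1)})$. Let $\lambda_1>\dots>\lambda_n>-1$ be the $n$
largest non-integer numbers of the form $j/(n+1)$ with $j\le m+1$. In an
eigenbasis of the monodromy at infinity, the integrals are Puiseux series whose
leading exponents are at most $\lambda_1,\dots,\lambda_n$, respectively. Hence
$$
\|P_k(t)\|=O\Big(|t|^{\lambda_1+\dots+\lambda_k-\binom k2}\Big),\qquad t\to\infty .
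$$
It follows that $\psi_k(t)=\log\|P_k(t)\|+\pi_k\sum_j\log|t-c_j|$ extends to a
subharmonic function on $\C$, and that $\psi_k\le M_k\log|t|+O(1)$ at infinity,
where
$$
M_k=\lambda_1+\dots+\lambda_k-\binom k2+n\pi_k .
$$
The function $\mu_k(\rho)=\max_{|t|=\rho}\psi_k$ is non-decreasing and convex in
$\log\rho$. Therefore
\begin{equation}\label{three}
0\le\mu_k(\rho_2)-\mu_k(\rho_1)\le M_k\log\frac{\rho_2}{\rho_1},\qquad
0<\rho_1<\rho_2 .
\end{equation}
This inequality is uniform over all generic pairs.

Finally, we compute $M_n$. The number of integers $j$ with $1\le j\le m+1$ which
are not divisible by $n+1$ is
$$
D=m+1-\left[\frac{m+1}{n+1}\right]=\sum_{i=1}^n([\lambda_i]+1).
$$
The fractional parts of the $\lambda_i$ add up to $n/2$. So
$\sum\lambda_i=D-n/2$, and for $n\ge2$
\begin{equation}\label{Mn}
M_n=D-1+\binom{n-1}2 .
\end{equation}

\section{Proof of Theorem \ref{th1}}\label{s4}

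We divide the proof into four Propositions. The first is a form of Bautin's
argument (cf.\ \cite{Ro}), the second and the fourth are elementary, and the third
is the main step.

\begin{proposition}\label{p1}
Suppose that the origin has cyclicity at least $K\ge1$ for the pair $(F_0,G_0)$.
Then there are generic pairs $(F_\nu,G_\nu)\to(F_0,G_0)$ and numbers
$\varepsilon_\nu>0$ such that $u_\nu/\varepsilon_\nu$ converges, uniformly in a
complex neighborhood of $0$, to a function $u^*\not\equiv0$ of order at least
$2K+1$.
\end{proposition}

\begin{proposition}\label{p2}
Let $W_0=1$, and let $W_1,\dots,W_n$ be non-zero convergent Puiseux series at $t=0$.
Denote by $o_k$ the order of $W_k$, and define $L$ by $(\ref{L})$. Then the order
of any non-zero Puiseux series annihilated by $L$ equals $o_k-o_{k-1}+k-1$ for some
$k\in\{1,\dots,n\}$.
\end{proposition}

\begin{proposition}\label{p3}
Let $n\ge3$, and let $(F_\nu,G_\nu)$ be a convergent sequence of generic pairs.
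Suppose that $u_\nu/\varepsilon_\nu\to u^*$ uniformly near $0$, where $u^*$ has
order $2N+1$. Then $N\le M_n+n-3$.
\end{proposition}

\begin{proposition}\label{p4}
Let $G$ be real, of degree $n+1$, with $n$ distinct critical values. Then the
center of the system with $F=0$ has cyclicity at least $D-1$.
\end{proposition}

\noindent\textbf{Deduction of Theorem \ref{th1}.}
Proposition \ref{p4} is the lower bound. By Propositions \ref{p1} and \ref{p3} and
by (\ref{Mn}),
$$
\hat H(m,n)\le D-1+\binom{n-1}2+n-3=D-1+\binom n2-2. \qquad\Box
$$

It remains to establish the four Propositions.

\vspace{1ex}\noindent\textbf{Proof of Proposition \ref{p1}.}
Let $\xi$ denote the vector of coefficients of $(F,G)$. The function
$u(z,\xi)=\sum a_j(\xi)z^j$ is holomorphic near $(0,\xi_0)$. The germs of the $a_j$
at $\xi_0$ generate an ideal, which is already generated by some $a_1,\dots,a_J$.
All the Taylor coefficients in $z$ of $z^{-J-1}(u-\sum_{j\le J}a_jz^j)$ lie in this
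ideal. By Krull's intersection theorem, the function itself lies in the extended
ideal. Thus
\begin{equation}\label{bautin}
u(z,\xi)=\sum_{j=1}^Ja_j(\xi)\big(z^j+z^{J+1}v_j(z,\xi)\big)
\end{equation}
with $v_j$ holomorphic near $(0,\xi_0)$.

Take $\xi_\nu\to\xi_0$ such that the corresponding systems have $K$ limit cycles
shrinking to the origin. Then $u_\nu\not\equiv0$, so
$\varepsilon_\nu=\max_{j\le J}|a_j(\xi_\nu)|$ is positive. Along a subsequence the
ratios $a_j(\xi_\nu)/\varepsilon_\nu$ converge, and not all the limits are zero. By
(\ref{bautin}), $u_\nu/\varepsilon_\nu\to u^*\not\equiv0$. Therefore
$\Delta_\nu/\varepsilon_\nu\to{\cal A}_{F_0,G_0}u^*$. The function $\Delta_\nu$ has
$2K+1$ zeros tending to $0$. By the Hurwitz theorem and (\ref{ord}), the order of
$u^*$ is at least $2K+1$.

Polynomials $G$ of degree $n+1$ with $n$ distinct critical values are dense. So we
may now replace each $\xi_\nu$ by a generic point which is so close to it that the
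limits of the ratios are unchanged. $\Box$

\vspace{1ex}\noindent\textbf{Proof of Proposition \ref{p2}.}
We have $b_k=(o_k-o_{k-1})/t+o(1/t)$. Hence the $k$-th factor of $L$ sends a series
of order $\beta\ne o_k-o_{k-1}$ to a series of order exactly $\beta-1$. If the
order of a series is none of the listed numbers, we can apply this $n$ times, and
the result is not zero. $\Box$

\vspace{1ex}\noindent\textbf{Proof of Proposition \ref{p3}.}
Passing to a subsequence, we may assume that each critical value $c_j^\nu$
converges in $\P^1$. Let $l$ of them tend to $0$. Since $c_1^\nu=0$, we have
$l\ge1$. Choose $\rho_0>0$ so that the remaining ones eventually satisfy
$|c_j^\nu|>3\rho_0$.

For large $\nu$ there are no critical values in an annulus
$\eta_\nu<|t|<3\rho_0$, where $\eta_\nu\to0$. There the roots, and hence the forms
$P_k^\nu$, are single-valued functions of $t^{1/q}$, with $q=(n+1)!$. Divide
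$P_k^\nu$ by a constant so that its maximal norm on $|t|=\rho_0$ equals $1$.

For $2\eta_\nu\le|t|\le2\rho_0$, the product $\prod_j|t-c_j^\nu|$ equals
$|t|^l$ times a constant depending on $\nu$, up to a factor bounded above and below
in terms of $n$. So (\ref{three}) shows that the normalized $P_k^\nu$ are locally
uniformly bounded on $0<|t|<2\rho_0$. Along a further subsequence they converge to
forms $P_k^*\not\equiv0$. In the limit, (\ref{three}) gives
$$
c\,\rho^{M_k}\le\rho^{\,l\pi_k}\max_{|t|=\rho}\|P_k^*(t)\|\le c^{-1},
\qquad 0<\rho<\rho_0,
$$
for some $c>0$. Thus $P_k^*$ is a convergent Puiseux series, and its order $o_k$
satisfies
\begin{equation}\label{ok}
0\le o_k+l\pi_k\le M_k .
\end{equation}
We put $o_0=0$.

Only now do we choose the basis of $\Lambda$. The leading coefficient of $P_k^*$ is
a non-zero alternating $k$-form. Take a basis $\gamma_1,\dots,\gamma_n$,
independent of $\nu$, such that for every $k$ this form does not vanish on
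$(\gamma_1,\dots,\gamma_k)$. These are $n$ non-empty Zariski open conditions. Then
$W_k^*=P_k^*(\gamma_1,\dots,\gamma_k)$ has order exactly $o_k$.

The normalized Wronskians $W_k^\nu$ converge to $W_k^*$. So, away from the zeros of
the $W_k^*$, the operators (\ref{L}) converge to the operator $L^*$ built from the
$W_k^*$. Consequently $L^*$ annihilates $u^*(\sqrt{2t})$, which has order
$N+\frac12$. By Proposition \ref{p2} and (\ref{ok}), for some $k$,
$$
N+\tfrac12=o_k-o_{k-1}+k-1\le M_k-l(\pi_k-\pi_{k-1})+k-1\le B_k,
$$
where $B_k=M_k-(\pi_k-\pi_{k-1})+k-1$. Explicitly, $B_1=M_1$, $B_2=M_2+\frac12$, and
$B_k=M_k+k-2$ for $k\ge3$. This sequence increases, because
$$
B_2-B_1=\lambda_2+\frac{n-1}2>0,\qquad
M_k-M_{k-1}=\lambda_k+n-k+1>0\quad(k\ge3).
$$
Hence $N+\frac12\le M_n+n-2$. Both $N$ and $M_n$ are integers, and the claim
follows. $\Box$

\vspace{1ex}\noindent\textbf{Proof of Proposition \ref{p4}.}
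Let $F$ run over the real span of the $D$ monomials $x^j$, $1\le j\le m+1$, with
$j$ not divisible by $n+1$. Suppose that $u\equiv0$. By the irreducibility of
$\Lambda$, all the $I_\gamma$ vanish. Then $F$ is a polynomial in $G$, and comparing
degrees we get $F=0$.

By (\ref{ord}), the functions ${\cal A}_{0,G}\,u$ therefore form a $D$-dimensional
space of analytic germs. It has a basis with distinct orders at $0$. So for any
$\eta>0$ it contains a function with $D-1$ changes of sign in $(0,\eta)$. For the
corresponding system with $\varepsilon F$ in place of $F$, we have
$\Delta/\varepsilon\to{\cal A}_{0,G}\,u$ as $\varepsilon\to0$. The changes of sign
persist and give $D-1$ limit cycles. $\Box$

\begin{remark}
{\em The proof of Proposition \ref{p3} does not use that the coefficients are real.
So the upper bound of Theorem \ref{th1} also holds for the order of a complex
focus. In particular, (\ref{conj}) is a valid upper bound for $n=3$ and all $m$.}
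\end{remark}

\section{Proof of Theorem \ref{th2}}\label{s5}

In this section all implicit constants are absolute, except those in local
estimates as $z\to0$. We prove the following more general statement.

\begin{proposition}\label{p5}
Let $G,F$ be non-constant rational functions which generate the field $\C(x)$. Let
$a$ be the smaller and $b$ the larger of their degrees. Suppose that, in a local
parameter $z$ at some point, $G=\frac12z^2$, the function $F$ is holomorphic, and
$F(z)-F(-z)$ has order $2N+1$. Then $N=O(b\sqrt a)$.
\end{proposition}

\noindent\textbf{Deduction of Theorem \ref{th2}.}
By L\"uroth's theorem, the polynomials $G,F$ generate a field $\C(A)$, and we may
take $A(0)=0$. The order of $A$ at $0$ is $1$ or $2$, since $G$ has order $2$. In
the second case $A$, and hence $F$, is locally a holomorphic function of $G$, and the
origin is a center. So for a focus $A$ is a local parameter, and Proposition
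\ref{p5} applies to $G$ and $F$ as functions of $A$. Their degrees are at most $n+1$
and $m+1$. $\Box$

\vspace{1ex}
We turn to Proposition \ref{p5}. Put $T=4b\sqrt a$. The curve $(G,F)$ in
$\P^1\times\P^1$ has arithmetic genus $(a-1)(b-1)$, and our branch has
$\delta$-invariant $N$. So $N\le ab$, which is at most $T$ if $a\le16$. From now on
we assume that
$$
a>16,\qquad N\ge3T+1 .
$$

Let $p=dF/dG$. It has degree at most $4b$ and is holomorphic at $z=0$, and
$p(z)-p(-z)$ has order $2N-1$. Consider
$$
\gamma=(G,F,p):\P^1\to(\P^1)^3,
$$
and denote the affine coordinates in the target by $X,Y,Z$. Put
$$
E_1=[T/\deg G],\qquad E_2=[T/\deg F],\qquad E_3=[T/4b].
$$
Then all $E_i\ge1$, and $E_1E_2E_3\le4T$. There are more than $T^3/(4ab^2)=4T$
monomials $X^iY^jZ^k$ with $i\le E_1$, $j\le E_2$, $k\le E_3$. Their pull-backs by
$\gamma$ have poles bounded by a fixed divisor of degree at most $3T$, so they are
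linearly dependent.

Among the irreducible polynomials $Q$ within these degree bounds for which
$Q(G,F,p)=0$, choose one of least degree in $Z$. It does depend on $Z$. Otherwise
$E_2\ge\deg G$, whence $T\ge ab$ and $a\le16$. By minimality,
$$
q=Q_Z(G,F,p)
$$
is a non-zero rational function. It has at most $3T$ zeros, counted with
multiplicity.

Let $S\subset(\P^1)^3$ be the closure of $\{Q=0\}$, and let $\pi:\tilde S\to S$ be
the minimal resolution of its normalization. Since $q\not\equiv0$, the map $\gamma$
lifts to $\tilde\gamma:\P^1\to\tilde S$. Denote the image of the lift by $\Gamma$.
Let $K$ be the canonical class of $\tilde S$, and let $H$ be the pull-back of
${\cal O}(1,1,1)$.

Recall that $K=\pi^*\omega_S-R$ with $R$ effective. Indeed, the normalization
subtracts the conductor, and on the minimal resolution one applies the negativity
lemma \cite[Lemma 3.39]{KM}. On the affine part of $S$, the dualizing sheaf
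$\omega_S$ is generated by $dX\wedge dY/Q_Z$.

\begin{proposition}\label{p6}
The class $K+3H$ is nef. Each of the numbers
$$
H^2,\quad K\cdot H,\quad -K^2,\quad \chit(\tilde S),\quad H\cdot\Gamma,\quad
-\chit(\Gamma)
$$
is bounded above by $O(T)$.
\end{proposition}

\begin{proposition}\label{p7}
The branch of $\Gamma$ at $z=0$ is a cusp of type $A_{2N'}$ with $N'\ge N/2$.
\end{proposition}

\noindent\textbf{Deduction of Proposition \ref{p5}.}
We use the logarithmic Bogomolov-Miyaoka-Yau inequality \cite[Theorem 1.1]{Mi} in
the following form. If $\Theta'$ is a simple normal crossing divisor on a smooth
projective surface $S'$ with canonical class $K'$, and $K'+\Theta'$ is big, then
$$
(K'+\Theta')^2\le3\chit(S'\setminus\Theta').
$$
Take a general $B\in|4H|$. It is smooth and irreducible, and it meets $\Gamma$
transversally at smooth points. Start with $\Theta=\Gamma+B$. Blow up singular
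points of the reduced total transform, away from $B$, until it becomes a simple
normal crossing divisor $\Theta'$ on a surface $S'$. The class $K'+\Theta'$ is big,
because it exceeds the pull-back of $K+4H$ by an effective divisor.

Blowing up a point at which the current reduced divisor has multiplicity $\mu\ge2$
increases $K\cdot(K+\Theta)$ by $\mu-2\ge0$. The cusp keeps multiplicity two at
$N'$ successive centers. All of them except the first also lie on an exceptional
curve, so that $\mu\ge3$ there. Hence
$$
K'\cdot(K'+\Theta')\ge K\cdot(K+\Gamma+B)+N'-1 .
$$
Moreover $\Theta'\cdot(K'+\Theta')\ge-2$, as $\Theta'$ is reduced and connected. We
obtain
$$
N'-3\le-K^2-K\cdot\Gamma-K\cdot B
+3\big(\chit(\tilde S)-\chit(\Gamma)-\chit(B)+B\cdot\Gamma\big).
$$
Since $K+3H$ is nef, we have $-K\cdot\Gamma\le3H\cdot\Gamma$ and
$-K\cdot B\le12H^2$. Also $-\chit(B)=16H^2+4K\cdot H$ and
$B\cdot\Gamma=4H\cdot\Gamma$. By Proposition \ref{p6} the right-hand side is at most
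$O(T)$. By Proposition \ref{p7}, $N\le2N'=O(T)$. $\Box$

\vspace{1ex}\noindent\textbf{Proof of Proposition \ref{p6}.}
By the cone theorem \cite[Theorem 1.24]{KM}, it suffices to test $K+3H$ on curves
$E$ with $-3\le K\cdot E<0$. Such a curve is not contracted by $\pi$, because the
resolution is minimal. So $H\cdot E\ge1$, and $K+3H$ is nef.

Let $(e_1,e_2,e_3)$ be the tridegree of $S$, so that $e_i\le E_i$. By adjunction,
and because $R$ is effective,
$$
H^2=2(e_1+e_2+e_3),\qquad K\cdot H\le2(e_1e_2+e_1e_3+e_2e_3).
$$
Since $\pi_*\omega_{\tilde S}\subset\omega_S$, we also have
$p_g(\tilde S)\le h^0(\omega_S)\le e_1e_2e_3$. All these upper bounds are $O(T)$.
From $(K+3H)^2\ge0$ we get $-K^2\le6K\cdot H+9H^2$. Noether's formula then gives
$$
\chit(\tilde S)\le12(1+p_g)-K^2\le O(T).
$$
Clearly $H\cdot\Gamma=\deg G+\deg F+\deg p\le6b$.

It remains to count the points at which $\tilde\gamma$ is not injective. Suppose
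that $\gamma(x)=\gamma(x')$ is a point of the affine part with $Q_Z\ne0$. Near this
point $S$ is a graph $Z=\phi(X,Y)$. Both branches satisfy $dY=\phi(X,Y)\,dX$ with
the same initial condition, so their images coincide. As $\gamma$ is birational
onto its image, $x=x'$. Thus injectivity can fail only at the zeros of $q$ and at
the poles of $G,F,p$. It follows that $\chit(\Gamma)\ge2-3T-6b$. $\Box$

\vspace{1ex}\noindent\textbf{Proof of Proposition \ref{p7}.}
Let $j\le3T$ be the order of $q$ at $z=0$. Our assumption on $N$ gives $2N-1>2j$.
Fix local coordinates on $\tilde S$ at $\tilde\gamma(0)$, and let $J$ be the
Jacobian of the map $\Psi=(X,Y)$. The form $dX\wedge dY/Q_Z$ has no zeros over the
affine part of $S$. So $Q_Z/J$ is holomorphic, and $|J(\tilde\gamma(z))|\ge c|z|^j$
for small $z$.

By the quantitative inverse function theorem, any point $w$ with
$|w-\Psi(\tilde\gamma(z))|\le c'|z|^{2j}$ has a preimage at a distance
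$O(|z|^{-j}|w-\Psi(\tilde\gamma(z))|)$ from $\tilde\gamma(z)$. We apply this to
$w=\Psi(\tilde\gamma(-z))$, which differs from $\Psi(\tilde\gamma(z))$ by
$O(|z|^{2N+1})$. We get a point $P\in\tilde S$ with
$$
\Psi(P)=w,\qquad |P-\tilde\gamma(z)|=O(|z|^{2N+1-j}).
$$
Both $Z(P)$ and $p(-z)$ are roots of $Q(w,\cdot)$. Their difference $\zeta$ is
$O(|z|^{2N-1-j})$, which is $o(|z|^j)$. Taylor's formula gives
$q(-z)\zeta+O(\zeta^2)=0$, and $|q(-z)|$ is comparable to $|z|^j$. Hence $\zeta=0$
for small $z\ne0$.

Thus $\pi(P)=\gamma(-z)$. This is a smooth point of $S$, so $P=\tilde\gamma(-z)$.
We conclude that
$$
\tilde\gamma(z)-\tilde\gamma(-z)=O(|z|^{2N+1-j}).
$$
In particular $\tilde\gamma'(0)=0$. Since $X\circ\tilde\gamma=\frac12z^2$, the
differential of $X$ does not vanish at $\tilde\gamma(0)$, and $X$ can be taken as
one of the local coordinates. Along the branch, the odd part of the other
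coordinate has some order $2N'+1\ge2N+1-j$. This order is finite, because
$F(z)\not\equiv F(-z)$. So the branch has type $A_{2N'}$, with
$N'\ge N-j/2\ge N/2$. $\Box$

\vspace{1ex}
The proof of Theorem \ref{th2} is complete. If a rational plane curve of degree $d$
has a singularity $A_{2N}$, then general affine coordinates centered at that point
satisfy the hypotheses of Proposition \ref{p5} with $a=b=d$. This gives the bound
$N=O(d^{3/2})$ stated in the Introduction.

\end{document}
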